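\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ft}{\tilde{\mathcal{F}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\bb}{BB}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cs}{CS}
\DeclareMathOperator{\gsv}{GSV}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\sing}{Sing}

\begin{document}

\title[Residue-type indices and second type foliations]{Residue-type indices and second type foliations: a short proof}
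\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-P\'erez and Mol characterized second type foliations and generalized curves by relations among the Baum-Bott, variation and polar excess indices. We give a short proof of their theorem. It shows that one relation fails by a sum of positive integers, one for each saddle-node, and the other by minus the self-intersection of a divisor that vanishes exactly in the second type case.
\end{abstract}

\maketitle

\section{Introduction}

In 2017 A. Fern\'andez-P\'erez and R. Mol \cite{FM} obtained the following two criteria:

\begin{maintheorem}\label{main}
For any germ of holomorphic foliation $\F$ at $(\C^2,p)$, dicritical or not:
\begin{enumerate}
\item[(a)] $\F$ is of second type if and only if $\bb_p(\F)=\var_p(\F)+\Delta_p(\F)$;
\item[(b)] $\F$ is a generalized curve if and only if $\bb_p(\F)=\var_p(\F)$.
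\end{enumerate}
\end{maintheorem}

Both classes are defined through the reduction of singularities. For a \emph{generalized curve} \cite{CLS} it produces no saddle-node. For a foliation \emph{of second type} \cite{MS} it produces no saddle-node whose weak separatrix lies in the exceptional divisor. The symbols $\bb$, $\var$ and $\Delta$ denote the Baum-Bott, variation and polar excess indices, the last two being summed over a \emph{balanced divisor of separatrices} \cite{G}. The theorem extends a result of M. Brunella \cite{B} on non-dicritical generalized curves and supplies its converse.

The proof in \cite{FM} follows $\var+\Delta$ through the reduction, one blow-up at a time. It rests on Y. Genzmer's multiplicity formula \cite{G} and on three results of \cite{GM}: the blow-up rule for balanced divisors, the blow-up rule for $\Delta$, and the comparison of $\Delta$ with the $\gsv$-index. Part (b) is then deduced from the positivity of $\Delta_p(\F)$. This is delicate, because a balanced divisor may have poles. Each pole has to be matched with an isolated separatrix, which is provided by an existence theorem \cite{M}.

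The closest later work is by M. Falla Luza, P. Fern\'andez S\'anchez and D. Mar\'in \cite{FFM}, who extend to all foliations the formulas found in \cite{FFMR} for generalized curves. They express the indices through the intersection and proximity matrices of the reduction. Their formula for the discrepancies is derived by induction from Genzmer's, and their treatment of $\Delta$ again uses the comparison with $\gsv$ and the matching argument.

Our proof uses none of these tools. It takes place on the final surface of the reduction, where we define a divisor $T$ supported on the exceptional curves and show that
\begin{equation}\label{intro}
\bb_p(\F)-\var_p(\F)=\sum_{q}k_q(1+\ell_q),
\qquad
\bb_p(\F)-\var_p(\F)-\Delta_p(\F)=-T^2 .
\end{equation}
Here $q$ runs over the saddle-nodes, $k_q+1\geq 2$ is the Milnor number at $q$, and $\ell_q$ is the order of vanishing, along the weak separatrix of $q$, of the pull-back of a $1$-form defining $\F$. The first identity gives (b), because the pull-back of a holomorphic form is holomorphic; the sign of $\Delta$ plays no role. The second gives (a), because the intersection form is negative definite.

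Apart from the reduction of singularities and elementary intersection theory, we quote only the basic properties of the Baum-Bott index, including its blow-up formula. The contribution of this article is the argument, rather than the values in \eqref{intro}. The second identity is \cite[Theorem 5.2]{FM} in another form, and both should be compared with the formulas of \cite{FFM}. Other debts are indicated where they occur.

Section \ref{s-def} fixes the notation. Section \ref{s-ind} recalls the three indices and proves two classical facts about the variation. In section \ref{s-T} we introduce $T$ and compute its intersection with exceptional curves and with separatrices. Theorem \ref{main} follows in section \ref{s-proof} by adding up, and section \ref{s-ex} checks \eqref{intro} on two examples.

\section{Definitions and notation}\label{s-def}

Let $\F$ be defined by $\omega=P\,dx+Q\,dy$, with $P,Q\in\C\{x,y\}$ coprime. A \emph{separatrix} is an irreducible formal curve $B$ whose primitive parametrization $\gamma(t)$ satisfies $\gamma^*\omega=0$. We say that two formal meromorphic forms, without poles on $B$, are equal \emph{along} $B$ if their coefficients agree after substituting $\gamma(t)$.

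Let $\pi:(\tilde X,\D)\to(\C^2,p)$ be the minimal reduction of singularities \cite{S,CLS}, and let $\Ft$ be the transformed foliation. The curve $\D$ is a normal crossings union of projective lines, with the following properties.
\begin{itemize}
\item A component $D$ is either invariant or \emph{dicritical}. A dicritical component is everywhere transverse to $\Ft$ and meets only invariant components. Their number is its \emph{valence} $\val(D)$.
\item At a singular point $q$, in suitable formal coordinates and up to a formal unit, $\Ft$ is defined by
\begin{equation}\label{normal}
x^{k_q+1}u\,dy-y\,dx,\qquad u \text{ a unit},\quad k_q\geq0 .
\end{equation}
The two axes are the only separatrices at $q$, and they include the branches of $\D$.
\end{itemize}
The form \eqref{normal} covers both of the usual models. The point $q$ is non-degenerate if $k_q=0$ and is a \emph{saddle-node} if $k_q\geq1$, in which case one may take $u=(1+\lambda x^{k_q})^{-1}$ \cite{MR}. The \emph{weak separatrix} of a saddle-node is $\{y=0\}$. For a component of $\D$ or an invariant branch $C$ on $\tilde X$, let $k(C)$ be the sum of the $k_q$ over the saddle-nodes whose weak separatrix lies in $C$. Put $\kappa=\sum_q k_q$. By definition,
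\begin{equation}\label{classes}
\begin{aligned}
\F\text{ is a generalized curve}&\iff \kappa=0,\\
\F\text{ is of second type}&\iff k(D)=0\text{ for every component }D\subset\D .
\end{aligned}
\end{equation}

The strict transform $\tilde B$ of a separatrix $B$ is smooth. It is either a leaf through a non-corner point of a dicritical component, or a separatrix of a singular point of $\Ft$. In the latter case $B$ is called \emph{isolated}.

\begin{definition}[\cite{G,GM}]
A finite integral combination of separatrices $\B=\sum a_BB$ is \emph{balanced} if $a_B=1$ for every isolated $B$ and if, for each dicritical component $D$, the coefficients of the separatrices attached to $D$ add up to $2-\val(D)$. A formal meromorphic function $\hat F$ with such a divisor is a \emph{balanced equation}.
\end{definition}

If $\F$ is regular or already reduced, then $\pi$ is the identity and $\D$ has no components. All separatrices then count as isolated, and everything below applies unchanged.

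Let $p_1,\dots,p_n$ be the centers of the blow-ups in $\pi$, and let $E_i$ be the total transform on $\tilde X$ of the line created at $p_i$. The $E_i$ form a basis of the divisors supported on $\D$, with $E_i\cdot E_j=-\delta_{ij}$, and they are orthogonal to total transforms of curves. Thus, for $E$ supported on $\D$,
\begin{equation}\label{inter}
E\cdot\pi^*\B=0,\qquad\text{and}\qquad E^2<0\ \text{ unless }E=0 .
\end{equation}

Finally, let
\[
L=\sum_{D\subset\D}\ell_D\,D,\qquad \ell_D\geq0,
\]
be the divisor of zeros of $\pi^*\omega$. Locally $\pi^*\omega=l\,\tilde\omega$, where $l$ is an equation of $L$ and $\tilde\omega$ defines $\Ft$.

\section{The three indices}\label{s-ind}

\subsection{The Baum-Bott index}
Write $d\omega=h\,dx\wedge dy$. The index of \cite{BB} is the Grothendieck residue
\[
\bb_p(\F)=\res_p\begin{bmatrix}h^2\,dx\wedge dy\\ Q,\ -P\end{bmatrix}.
\]
It vanishes at regular points and does not depend on the coordinates or on the choice of $\omega$. Since it is determined by a finite jet, it can be computed on a formal normal form.

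We use one consequence of the Baum-Bott theorem \cite[Proposition 1]{B}: \emph{if $\sigma$ is the blow-up of a point and $\sigma^*\omega$ vanishes to order $m$ on the exceptional line, then the index at the point equals $m^2$ plus the sum of the indices on that line}. If $m_i$ is this order for the blow-up at $p_i$, then $L=\sum m_iE_i$. Hence
\begin{equation}\label{bb}
\bb_p(\F)=\sum_{q\in\sing(\Ft)}\bb_q(\Ft)-L^2 .
\end{equation}

\subsection{The variation index}
Given a separatrix $B$, take a formal meromorphic $1$-form $\zeta$, without pole on $B$, such that $d\omega=\zeta\wedge\omega$ along $B$. One of $h\,dx/Q$ and $-h\,dy/P$ will do. Two choices differ along $B$ by a multiple of $\omega$, so $\gamma^*\zeta$ is well defined. The index of \cite{KS} is
\[
\var_p(\F,B)=\res_{t=0}\gamma^*\zeta .
\]
It vanishes at regular points. Multiplying $\omega$ by a function $g$, with neither zero nor pole on $B$, adds $dg/g$ to $\zeta$.

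For a purely formal branch $B=\{f=0\}$, the variation is defined in \cite{FM} as $\gsv+\cs$, and this is the same number. Indeed, write $\omega=c\,(df+f\eta)$, with $c$, $1/c$ and $\eta$ free of poles on $B$. Then $\gsv=\ord_t(c\circ\gamma)$ and $\cs=-\res\gamma^*\eta$, and we may take $\zeta=dc/c-\eta$.

The next two lemmas are known \cite{KS,B}. We prove them for completeness.

\begin{lemma}\label{l-var}
For a separatrix $B$, with $q=\tilde B\cap\D$, and for an invariant component $D\subset\D$,
\[
\var_q(\Ft,\tilde B)+L\cdot\tilde B=\var_p(\F,B),
\qquad
\sum_{q\in D}\var_q(\Ft,D)+L\cdot D=0 .
\]
\end{lemma}

\begin{proof}
If $\zeta$ serves for $\omega$, then $\pi^*\zeta-dl/l$ serves for $\tilde\omega=\pi^*\omega/l$. Taking residues on $\tilde B$ gives the first formula.

For the second, cover $D$ by charts in which $L$ has equations $l_i$. The meromorphic forms $\zeta_i$ on $D$ attached to $\pi^*\omega/l_i$ satisfy $\zeta_i-\zeta_j=d\log(l_j/l_i)$. Let $\sigma_i=(l_i/l_j)\sigma_j$ be a non-zero meromorphic section of $\mathcal O(L)|_D$. The forms $\zeta_i+d\log\sigma_i$ glue, and the residue theorem on $D$ is the stated formula.
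\end{proof}

\begin{lemma}\label{l-red}
At a singular point $q$ of $\Ft$, in the coordinates of \eqref{normal},
\[
\var_q(\Ft,\{x=0\})+\var_q(\Ft,\{y=0\})=\bb_q(\Ft)-k_q .
\]
\end{lemma}

\begin{proof}
Put $A=x^{k_q+1}u$, so that $h=1+A_x$. Taking $\zeta=h\,dy/y$ shows that the variation on $\{x=0\}$ is $h(0)$. On $\{y=0\}$ take $\zeta=h\,dx/A$. Computing residues on this axis,
\[
\bb_q(\Ft)=\res\frac{h^2\,dx}{A}=\res\frac{h\,dx}{A}+\res\frac{h\,dA}{A}
=\var_q(\Ft,\{y=0\})+(k_q+1)h(0).
\]
Finally $k_q\,h(0)=k_q$, because $h(0)=1$ when $k_q\geq1$.
\end{proof}

\subsection{The polar excess index}
Given a separatrix $B$, take a balanced equation $\hat F$ in whose divisor $B$ has coefficient $1$. The index of \cite{CCM,GM} compares the intersections of $B$ with the polar curves of $\omega$ and of $d\hat F$:
\[
\Delta_p(\F,B)=\ord_{t=0}\Big(\frac{aP+bQ}{a\hat F_x+b\hat F_y}\circ\gamma\Big),
\qquad (a:b)\in\mathbb P^1\text{ generic}.
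\]
In particular, if $\omega=\psi\,d\hat F$ along $B$ with $\psi\in\C((t))$, then $\Delta_p(\F,B)=\ord_t\psi$.

\subsection{The total indices}
For a balanced divisor $\B=\sum a_BB$, set as in \cite{FM}
\[
\var_p(\F)=\sum a_B\var_p(\F,B),\qquad \Delta_p(\F)=\sum a_B\,\Delta_p(\F,B).
\]
Our proof works for every choice of $\B$ and of the equations $\hat F$. It therefore also shows that these numbers do not depend on the choices.

\section{The tangency divisor}\label{s-T}

Fix a balanced divisor $\B=\sum a_BB$ and define on $\tilde X$
\[
\Sigma=\sum a_B\tilde B+\sum_{D\text{ invariant}}D,
\qquad
T=L+\Sigma-\pi^*\B .
\]
Near each singular point of $\Ft$, the divisor $\Sigma$ is the sum of the two separatrices. The strict transforms $\tilde B$ cancel in $T$, so $T$ is supported on $\D$. We call it the \emph{tangency divisor}.

If $\hat F$ is an equation of $\B$, then $\pi^*(\omega/\hat F)$ has divisor $T-\Sigma$. Thus $T$ measures how far its poles are from being simple along the invariant components. Studying this form is an idea of \cite{B,G}.

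\begin{lemma}\label{l-T}
For every component $D\subset\D$,
\[
k(D)+T\cdot D=0 .
\]
Consequently $T$ does not depend on $\B$, and $T=0$ if and only if $\F$ is of second type.
\end{lemma}

\begin{proof}
By \eqref{inter}, $T\cdot D=(L+\Sigma)\cdot D$. Regard $\pi^*\omega$ as a section of $\Omega^1_{\tilde X}(-L)$, given locally by $\tilde\omega$.

If $D$ is dicritical, this section restricts to a nowhere vanishing section of $\Omega^1_D(-L)$, so $L\cdot D=-2$. Also $\Sigma\cdot D=(2-\val(D))+\val(D)=2$ and $k(D)=0$.

If $D$ is invariant, the section takes its values along $D$ in the conormal bundle twisted by $-L$, which has degree $-(D+L)\cdot D$. It vanishes only at the singular points on $D$, and there are $(\Sigma-D)\cdot D$ of them. By \eqref{normal}, the order of the zero at $q$ is $1+k_q$ if $D$ is the weak separatrix of $q$, and $1$ otherwise. Hence
\[
-(D+L)\cdot D=(\Sigma-D)\cdot D+k(D),
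\]
which is the formula.

By \eqref{inter}, a divisor supported on $\D$ is determined by its intersections with the components. Together with \eqref{classes}, this gives the last assertions.
\end{proof}

Counting zeros along a component is the method of \cite{CLS}, and the lemma is equivalent to the formula for the discrepancies in \cite[Section 2]{FFM}. On a separatrix, the same expression computes the polar excess. This gives a closed form for the recursion of \cite{GM}.

\begin{lemma}\label{l-delta}
For every separatrix $B$,
\[
k(\tilde B)+T\cdot\tilde B=\Delta_p(\F,B).
\]
\end{lemma}

\begin{proof}
Since $T$ does not depend on $\B$, we may assume that $\B$ is the divisor of the equation $\hat F$ used to define $\Delta_p(\F,B)$. Let $s$ be an equation of $\Sigma$ at $q=\tilde B\cap\D$, and write $\hat F\circ\pi=gs$. Then $l/g$ is an equation of $T$, and $\pi^*d\hat F=g\,ds$ along $\tilde B$.

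Along $\tilde B$ we also have $\tilde\omega=\phi\,ds$, with $\ord_t\phi=k(\tilde B)$. If $q$ is regular this is clear, since $s$ is a reduced equation of the leaf. If $q$ is singular we may take $s=xy$, and the form \eqref{normal} equals $x^{k_q}u\,ds$ along $\{y=0\}$ and $-ds$ along $\{x=0\}$.

Therefore $\pi^*\omega=\psi\,\pi^*d\hat F$ along $\tilde B$, where $\psi=\phi\,l/g$ has order $k(\tilde B)+T\cdot\tilde B$. The Jacobian of $\pi$ does not vanish identically on $\tilde B$, so $\omega=\psi\,d\hat F$ along $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

We first establish the identities \eqref{intro}.

\begin{theorem}\label{t-id}
Every germ of holomorphic foliation $\F$ at $(\C^2,p)$ satisfies
\begin{align}
\bb_p(\F)-\var_p(\F)&=\kappa+\sum_{D\subset\D}\ell_D\,k(D),\label{id1}\\
\bb_p(\F)-\var_p(\F)-\Delta_p(\F)&=-T^2.\label{id2}
\end{align}
\end{theorem}

\begin{proof}
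Add the formulas of Lemma \ref{l-var} over the components of $\Sigma$, weighted by their coefficients. Each singular point of $\Ft$ contributes its two separatrices, once each, and regular points contribute no variation. By Lemma \ref{l-red}, \eqref{bb} and \eqref{inter},
\begin{align*}
\var_p(\F)&=\sum_{q\in\sing(\Ft)}\big(\bb_q(\Ft)-k_q\big)+L\cdot\Sigma\\
&=\bb_p(\F)-\kappa+L\cdot(L+\Sigma)\ =\ \bb_p(\F)-\kappa+L\cdot T .
\end{align*}
Since $L\cdot T=-\sum\ell_D\,k(D)$ by Lemma \ref{l-T}, this is \eqref{id1}.

Now add the formulas of Lemmas \ref{l-T} and \ref{l-delta} in the same way. Each weak separatrix lies in one component of $\Sigma$, whose coefficient is $1$, so
\[
\Delta_p(\F)=\kappa+\Sigma\cdot T .
\]
Hence $\var_p(\F)+\Delta_p(\F)=\bb_p(\F)+(L+\Sigma)\cdot T=\bb_p(\F)+T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{inter}, the right side of \eqref{id2} vanishes if and only if $T=0$. By Lemma \ref{l-T}, this means that $\F$ is of second type, which proves (a).

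All terms on the right side of \eqref{id1} are non-negative, and $\kappa=0$ forces every $k(D)$ to be zero. That side therefore vanishes if and only if $\kappa=0$, which proves (b).
\end{proof}

\begin{remark}
Expanding $T$ in the basis $E_i$ gives $-T^2=\sum_i\tau_i^2$, where
\[
\tau_i=-T\cdot E_i=\sum_{D\subset\D}\ord_D(E_i)\,k(D).
\]
This number is the \emph{tangency excess} of the foliation at $p_i$ (compare \cite[Section 2]{FFM}). So \eqref{id2} also recovers the quantitative statement \cite[Theorem 5.2]{FM}.
\end{remark}

\section{Examples}\label{s-ex}

In both examples the indices are computed from their definitions and then compared with Theorem \ref{t-id}.

\begin{example}[Saddle-node]
For $\omega=x^{k+1}dy-y(1+\lambda x^k)\,dx$, with $k\geq1$, we find
\[
\bb_0(\F)=2k+2+\lambda,\qquad \var_0(\F)=k+2+\lambda,\qquad \Delta_0(\F)=k .
\]
No blow-up is needed, so $L=T=0$ and $\kappa=k$, in agreement with \eqref{id1} and \eqref{id2}.
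\end{example}

\begin{example}[Poincar\'e-Dulac form]
Let $\omega=(nx+y^n)\,dy-y\,dx$, with $n\geq2$. The only separatrix is $\{y=0\}$, and $\omega=nx\,dy$ along it. Thus
\[
\bb_0(\F)=\frac{(n+1)^2}{n},\qquad \var_0(\F)=\frac{n+1}{n},\qquad \Delta_0(\F)=1,
\]
and the left sides of \eqref{id1} and \eqref{id2} are $n+1$ and $n$.

The reduction is a chain of invariant lines $D_1,\dots,D_n$, with self-intersections $-2,\dots,-2,-1$. Its only saddle-node is the corner $q=D_{n-1}\cap D_n$, with $k_q=1$ and weak separatrix $D_n$. Here $\pi^*\B=\Sigma$, so $T=L=\sum_j jD_j$. The right sides are $\kappa+\ell_{D_n}=1+n$ and $-T^2=n$.
\end{example}

\end{document}
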